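\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\\ \indent}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A direct proof of orbifold convergence for compact Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Weber's theorem that compact shrinking Ricci solitons with bounds on volume, on the auxiliary constant, and on the $L^{n/2}$-norm of curvature subconverge to an orbifold soliton.
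A single lemma on the operator $d+\delta$ bounds every derivative of curvature near a singular point, in all dimensions $n\ge4$.
The exponential map of a generic nearby point then provides the smooth orbifold chart.
\end{abstract}

\section{Introduction}

A shrinking gradient Ricci soliton $(\SSS^n,g,\nabla f)$ can be scaled so that
\begin{equation}\label{EqnSoliton}
\Ric+\nabla^2f=g.
\end{equation}
If $R$ denotes scalar curvature, the quantity
\begin{equation}\label{EqnAux}
C_1=|\nabla f|^2+R-2f
\end{equation}
is constant, and is called the auxiliary constant.
Positive Einstein manifolds are the solitons with constant $f$, and their degeneration to orbifolds was described in \cite{And1} \cite{BKN} \cite{Tian}.
Weber \cite{Web} extended that description to the class $\mathfrak{S}^n=\mathfrak{S}^n(\underline V,\overline V,\overline{C_1},\Lambda)$ of compact connected solutions of (\ref{EqnSoliton}), $n\ge2$, with
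\begin{itemize}
\item[{\it i})] $\int_\SSS f=0$,
\item[{\it ii})] $0<\underline V<\Vol\SSS<\overline V$,
\item[{\it iii})] $C_1<\overline{C_1}$, and
\item[{\it iv})] $\int_\SSS|\Rm|^{n/2}<\Lambda$.
\end{itemize}
The basepoint $p$ of a soliton is any point where $f$ is smallest.

Let $X$ be a length space that is a smooth soliton on a punctured neighborhood of $q$.
We call $q$ an {\it orbifold point} if some neighborhood of $q$, with its metric and potential, is the quotient of a smooth soliton on a ball in $\RR^n$ by a finite group $\Gamma\subset O(n)$ of symmetries acting freely off the origin.

\begin{theorem}[Weber]\label{ThmMain}
Every sequence $(\SSS_i,g_i,\nabla f_i)$ in $\mathfrak{S}^n$, with basepoints $p_i$, has a subsequence whose pointed Gromov-Hausdorff limit $(X,p_\infty)$ is a complete orbifold shrinking gradient soliton.
More precisely, there is a locally finite set $\Sigma\subset X$ such that $(g_i,f_i)$ converges in $C^\infty_{loc}$ to a solution of (\ref{EqnSoliton}) on $X\setminus\Sigma$, and each point of $\Sigma$ is an orbifold point with $\Gamma\ne\{1\}$.
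\end{theorem}

Weber also shows that the limit loses no volume, and that $\Sigma$ is finite when $n=4$.
We recover both statements.
For the second we quote a noncollapsing theorem of Li-Wang \cite{LW}, which gives it in every dimension.

\begin{corollary}\label{CorFinite}
In theorem \ref{ThmMain}, $\Vol X=\lim\Vol\SSS_i$, and the number of points in $\Sigma$ is bounded in terms of $n$, $\underline V$, $\overline{C_1}$ and $\Lambda$.
\end{corollary}

The first results of this kind, by Cao-Sesum \cite{CS} and X.~Zhang \cite{XZ}, assumed bounds on diameter and Ricci curvature.
Haslhofer-M\"uller \cite{HM} extended theorem \ref{ThmMain} to complete solitons.
Under a diameter bound, Z.~Zhang \cite{ZZ} used a conformal change to reduce to Anderson's $C^0$ orbifold theorem \cite{And2}, referring to \cite{CS} \cite{XZ} for smoothness.
See also \cite{LLW}, where no curvature bound is assumed.

Most of the work behind these orbifold theorems, whether written out or cited, takes place at the singular points and follows the Einstein case.
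After a Sobolev inequality and Moser iteration, one identifies the tangent cones, glues annuli into a $C^0$ chart, and shows that only one cone occurs at each point.
One then bounds the curvature, by Sibner's lemma \cite{Sib} if $n\ge5$ and by Uhlenbeck's gauge argument \cite{Uhl} if $n=4$.
Finally one improves the chart as in \cite{BKN} and passes to harmonic coordinates.

We avoid these steps by bounding the curvature before knowing anything about the shape of the singularity.
Each $\nabla^k\Rm$ solves a first-order system, and one Liouville lemma bounds them all.
A generic point near the singularity sends only finitely many short geodesics into it, so the metric in normal coordinates at that point extends smoothly across finitely many segments.
This gives the chart, its smoothness and the group $\Gamma$ together.

{\bf Remark}.
Besides textbook Riemannian geometry, the evolution equations of Ricci flow, and interior estimates for linear elliptic systems, the proof of theorem \ref{ThmMain} uses the following three results.
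\begin{itemize}
\item[(A)] {\it Cheeger-Gromov compactness, in local form} (see \cite{CGT} \cite{Ham3}).
Pointed proper length spaces with uniform packing bounds on each ball about the basepoint subconverge to a proper length space $X$.
Suppose each point of an open set $V\subset X$ is a limit of centers of smooth Riemannian $n$-balls of a fixed radius, on which the volume is bounded below and each $|\nabla^k\Rm|$ is bounded above, uniformly along the sequence.
Then the injectivity radii at these centers are bounded below, $V$ is a smooth Riemannian manifold, and a subsequence converges on $V$ in $C^\infty_{loc}$, through embeddings compatible with the Gromov-Hausdorff approximations.
\item[(B)] {\it Shi's local estimates} (\cite{Shi}, and section 13 of \cite{Ham2}).
If a Ricci flow on a compact manifold has $|\Rm|\le4\tau^{-2}$ on $B_{g(0)}(y,3\tau/4)\times[-\tau^2/8,0]$, then $|\nabla^k\Rm|\le C(n,k)\tau^{-2-k}$ on $B_{g(0)}(y,\tau/2)$ at time $0$.
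\item[(C)] Compact solitons of dimension 2 or 3 have constant curvature \cite{Ham1} \cite{Ivey}.
\end{itemize}

{\bf Remark}.
The material up to proposition \ref{PropEpsReg} is known in substance, and we credit it as we reprove it.
The simplification lies in the proof of theorem \ref{ThmRemovable}.
The closest precedent for our chart is the work of Smith-Yang \cite{SY}, who construct an exponential map centered at the singular point itself.
Unwrapping a metric of bounded curvature in a tangent space is familiar from collapsing theory \cite{Fuk}.

{\bf Organization}.
Section \ref{SecSolitons} records the soliton equations and the growth of $f$.
Section \ref{SecVolume} obtains volume bounds and shows that small balls can be bypassed.
Section \ref{SecRegularity} proves $\epsilon$-regularity and the removal of singularities.
Theorem \ref{ThmMain} and its corollary are proved in section \ref{SecConvergence}.

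\section{Compact Ricci Solitons}\label{SecSolitons}

Write $\triangle=\operatorname{tr}\nabla^2$ and $\triangle_f=\triangle-\nabla_{\nabla f}$.
On differential forms with values in a tensor bundle we use the operator
\[
DT=(d+\delta)T=\sum_ie_i\cdot\nabla_{e_i}T,\qquad e\cdot T=e^\flat\wedge T-\iota_eT,
\]
where $\{e_i\}$ is an orthonormal frame.
Multiplication by a unit vector $e$ is an isometry, so $D$ is elliptic.
On a flat manifold $D^2=-\triangle$.
We regard $\Rm$ as a 2-form with values in $\bigwedge^2$.

Let $\psi_t$ be the flow of $(1-2t)^{-1}\nabla f$, with $\psi_0$ the identity.
By (\ref{EqnSoliton}),
\begin{equation}\label{EqnFlow}
g(t)=(1-2t)\,\psi_t^*g
\end{equation}
is a Ricci flow.
It is always defined locally, and is defined for all $t<1/2$ if $\SSS$ is compact.

\begin{proposition}[Elliptic equations]
Any solution of (\ref{EqnSoliton}) satisfies
\begin{align}
D\Rm&=\Rm*\nabla f,\label{EqnDRm}\\
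\triangle_f\nabla^k\Rm&=(k+2)\nabla^k\Rm+\sum_{j=0}^k\nabla^j\Rm*\nabla^{k-j}\Rm.\label{EqnLapRm}
\end{align}
A compact solution has $R\ge0$.
\end{proposition}
\Pf
The second Bianchi identity says that $d\Rm=0$ and that $\delta\Rm$ is, up to sign, $\nabla_k\Ric_{ij}-\nabla_j\Ric_{ik}$.
By (\ref{EqnSoliton}) this is a commutator of derivatives applied to $\nabla f$, which proves (\ref{EqnDRm}).

For the covariant tensor $T=\nabla^k\Rm$, equation (\ref{EqnFlow}) gives at $t=0$
\[
\partial_tT=-2T+L_{\nabla f}T=\nabla_{\nabla f}T+(k+2)T+\Ric*T.
\]
So (\ref{EqnLapRm}) is the usual evolution equation $(\partial_t-\triangle)T=\sum_j\nabla^j\Rm*\nabla^{k-j}\Rm$.
In the same way $\triangle_fR=2R-2|\Ric|^2$, so $R\ge0$ at a minimum of $R$.
\qed

The next lemma goes back to \cite{Web} \cite{CZ}, and we follow \cite{HM}.

\begin{lemma}[Growth of $f$]\label{LemGrowth}
On a compact soliton put $h=\sqrt{2f+C_1}$. Then $|\nabla f|\le h$ and
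\[
\dist(p,x)-4n\;\le\;h(x)\;\le\;\dist(p,x)+\sqrt n.
\]
\end{lemma}
\Pf
By (\ref{EqnAux}), $h^2=|\nabla f|^2+R\ge|\nabla f|^2$.
Thus $|\nabla h^2|\le2h$, and $h$ is 1-Lipschitz.
At the basepoint $h^2=R=n-\triangle f\le n$, which gives the upper bound.

Let $\gamma$ be a minimizing geodesic from $p$ to $x$ of length $l\ge2$, and put $\phi(t)=\min(t,1,l-t)$.
The second variation formula gives $\int\phi^2\Ric(\dot\gamma,\dot\gamma)\le2(n-1)$.
Substituting $\Ric(\dot\gamma,\dot\gamma)=1-(f\circ\gamma)''$ and integrating by parts,
\[
l-2\le\int\phi^2\le2(n-1)+2\int|\phi\phi'|\,|\nabla f|\le2n+h(p)+h(x).
\]
Hence $l\le h(x)+4n$, which also holds if $l<2$.
\qed

For solitons in $\mathfrak{S}^n$ the average of $h^2$ is $C_1$, so $0\le C_1<\overline{C_1}$.
Consequently $f$ and $\nabla f$ are uniformly bounded on $B(p,A)$ for each $A$.
For $A>4n$, Chebyshev's inequality gives
\begin{equation}\label{IneqTail}
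\Vol\big(\SSS\setminus B(p,A)\big)\le\frac{\overline{C_1}}{(A-4n)^2}\Vol\SSS.
\end{equation}

\section{Volume comparison for Ricci solitons}\label{SecVolume}

Write the volume form in polar coordinates about $z$ as $J(t,\xi)\,dt\,d\xi$, with $J=0$ beyond the cut locus.
The following is a form of the Wei-Wylie comparison theorem \cite{WW}.

\begin{lemma}\label{LemComparison}
If $|\nabla f|\le a$ on $B(z,t)$ and $0<s\le t$, then
\[
\frac{J(t,\xi)}{t^{n-1}}\le e^{2at}\,\frac{J(s,\xi)}{s^{n-1}},\qquad
\frac{\Vol B(z,t)}{t^n}\le e^{2at}\,\frac{\Vol B(z,s)}{s^n}.
\]
\end{lemma}
\Pf
Along a minimizing geodesic, $m=\partial_t\log J$ satisfies $m'+m^2/(n-1)\le-\Ric(\partial_t,\partial_t)\le f''$.
Therefore $(t^2m)'\le n-1+t^2f''$, and
\[
t^2m\le(n-1)t+t^2f'(t)-2\int_0^t\tau f'(\tau)\,d\tau\le(n-1)t+2at^2.
\]
Dividing by $t^2$ and integrating gives the first inequality.
For the second, apply the first at the radii $\tau s\le\tau t$ and integrate against $\tau^{n-1}d\tau\,d\xi$ over $0<\tau<1$.
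\qed

In the rest of this section $\SSS\in\mathfrak{S}^n$, and constants depend only on $n$, $\underline V$, $\overline{C_1}$ and $A$.
Noncollapsing follows by Weber's argument.

\begin{lemma}[Volume ratios]\label{LemVolume}
If $z\in B(p,A)$ and $s\le1$, then $C^{-1}s^n\le\Vol B(z,s)\le Cs^n$.
\end{lemma}
\Pf
For the upper bound, send the smaller radius in lemma \ref{LemComparison} to zero.
For the lower bound, enlarge $A$ until (\ref{IneqTail}) gives $\Vol B(p,A)\ge\underline V/2$, and compare $B(z,s)$ with $B(z,2A)\supset B(p,A)$.
\qed

Next we show that a small ball casts a small shadow.
This is a scale-invariant version of an argument of Gromov, used in \cite{CC} and in lemma 2.1 of \cite{ZZ}.

\begin{lemma}[Bypassing a point]\label{LemBypass}
There is an $\epsilon>0$ with the following property.
Let $q\in B(p,A)$, $s=\dist(q,x)$ and $t=\dist(q,z)$, where $0<s\le t\le1$.
Then $x$ and $z$ are joined by a path of length at most $3t$ that misses $B(q,\epsilon s)$.
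\end{lemma}
\Pf
Let $\epsilon<1/4$.
Suppose a minimizing geodesic from $z$ to some $y\in B(x,s/2)$ misses $B(q,\epsilon s)$.
Following it by a minimizing geodesic from $y$ to $x$ gives the required path, of length at most $t+2s$.

Otherwise every such geodesic meets $B(q,\epsilon s)$, necessarily at a time within $\epsilon s$ of $t$.
It therefore lies in $B(q,4\epsilon s)$ throughout $I=[t-2\epsilon s,t-\epsilon s]$, and it ends at a time in $I'=[t-\epsilon s,t+2s]$.
Both intervals lie in $[t/2,3t]$, and $|I'|\le3|I|/\epsilon$.
If $\Xi$ is the set of initial directions of these geodesics, lemma \ref{LemComparison} gives
\[
\Vol B(x,s/2)\le\int_\Xi\int_{I'}J\le\frac C\epsilon\int_\Xi\int_IJ\le\frac C\epsilon\Vol B(q,4\epsilon s).
\]
By lemma \ref{LemVolume} this says $1\le C\epsilon^{n-1}$, which fails for small $\epsilon$.
\qed

\section{Elliptic Regularity}\label{SecRegularity}

We prove $\epsilon$-regularity first, and then turn to the singular points.
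As in \cite{CS}, derivative bounds come from the Ricci flow.

\begin{lemma}\label{LemShi}
If $|\nabla f|\le\tau^{-1}$ and $|\Rm|\le4\tau^{-2}$ on a ball $B(y,\tau)$ in a compact soliton, then $|\nabla^k\Rm|\le C(n,k)\tau^{-2-k}$ on $B(y,\tau/2)$.
\end{lemma}
\Pf
For $-\tau^2/8\le t\le0$, the map $\psi_t$ moves points of $B(y,3\tau/4)$ by at most $\tau/8$.
So (B) applies to the flow (\ref{EqnFlow}).
\qed

The usual point selection now gives $\epsilon$-regularity with no iteration; compare Carron \cite{Car}.

\begin{proposition}[$\epsilon$-regularity]\label{PropEpsReg}
On a compact soliton, suppose that $|\nabla f|(y)\le s^{-1}$ and $\Vol B(y,t)\ge vt^n$ for all $y\in B(x,s)$ and $t\le s$.
There is an $\epsilon_0=\epsilon_0(n,v)>0$ such that if $E=\int_{B(x,s)}|\Rm|^{n/2}<\epsilon_0$, then on $B(x,s/4)$
\[
|\Rm|\le16\,s^{-2}(E/\epsilon_0)^{\frac2{3n}},\qquad|\nabla^k\Rm|\le C(n,k)\,s^{-2-k}.
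\]
\end{proposition}
\Pf
We may assume that the ball is not flat.
Let $y$ maximize $(s-\dist(x,\cdot))^2|\Rm|$ on $B(x,s)$, and put
\[
Q=|\Rm|(y),\quad t=\tfrac12(s-\dist(x,y)),\quad\tau=\min(t,Q^{-1/2}),\quad\kappa=Q\tau^2\le1.
\]
On $B(y,\tau)$ we have $|\Rm|\le4Q\le4\tau^{-2}$, so $|\nabla\Rm|\le C\tau^{-3}$ on $B(y,\tau/2)$.
Hence $|\Rm|\ge Q/2$ on $B(y,c\kappa\tau)$ for some $c=c(n)>0$, and
\[
E\ge(Q/2)^{n/2}\,v\,(c\kappa\tau)^n=\epsilon_0\,\kappa^{3n/2},\qquad\epsilon_0=2^{-n/2}c^nv.
\]
If $E<\epsilon_0$ then $\kappa<1$, so $\kappa=Qt^2$.
The choice of $y$ then gives $|\Rm|\le16\kappa s^{-2}$ on $B(x,s/2)$.
This proves the first estimate, and lemma \ref{LemShi} on $B(x,s/2)$ gives the second.
\qed

For the rest of this section $X$ is a proper length space, $q\in X$, and $r=\dist(q,\cdot)$.
We assume that for some $\rho>0$ the function $r$ takes the value $5\rho$, and that $U=\{0<r<5\rho\}$ is a smooth Riemannian $n$-manifold whose distance agrees locally with that of $X$.
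We also assume, for some positive constants $C$ and $\epsilon$, that
\begin{itemize}
\item[{\it a})] $C^{-1}s^n\le\Vol B(x,s)\le Cs^n$ whenever $r(x)\le\rho$ and $s\le\rho$;
\item[{\it b})] points with $0<r(x)\le r(z)\le\rho$ are joined by a path of length at most $3r(z)$ on which $r\ge\epsilon\,r(x)$;
\item[{\it c})] $|\Rm|=o(r^{-2})$ and $|\nabla^k\Rm|=O(r^{-2-k})$ for each $k$, as $r\to0$;
\item[{\it d})] equation (\ref{EqnSoliton}) holds on $U$, with $f$ and $\nabla f$ bounded.
\end{itemize}

\begin{theorem}[Removal of singularities]\label{ThmRemovable}
If $n\ge4$, then $q$ is an orbifold point.
\end{theorem}

The analytic part of the proof is the following lemma.
It rests on the Stein-Weiss inequality \cite{SW}, a refined Kato inequality of the type applied to Einstein metrics in \cite{BKN}.
Its reduction to a Liouville statement is the standard blow-up argument for weighted estimates.

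\begin{lemma}\label{LemDecay}
Let $n\ge4$, and let $T$ be a smooth tensor-valued form of fixed degree on $U$.
If $|T|=O(r^{-2})$ and $|DT|\le C(|T|+r^{-1})$ near $q$, then $|T|=O(r^{-1/2})$.
\end{lemma}
\Pf
Put $w_j=r^{-1/2}+j^{-1}r^{-5/2}$.
The ratio $|T|/w_j$ tends to zero at $q$, so it attains its maximum over $\{0<r\le\rho\}$ at some point $x_j$.
These maxima are nondecreasing in $j$.
If they are bounded, the lemma follows on letting $j\to\infty$.
Suppose they are not.
Then $M_j=|T|(x_j)\to\infty$, and so $s_j=r(x_j)\to0$.

Divide distances by $s_j$, and let $T_j$ be the constant multiple of $T$ that has norm 1 at $x_j$ in the new metric.
With $r$ now denoting rescaled distance, on each bounded set we have for large $j$
\[
|T_j|\le\max(r^{-1/2},r^{-5/2}),\qquad|DT_j|\le C\big(s_j|T_j|+M_j^{-1}r^{-1}\big).
\]
By ({\it a}), ({\it c}) and (A), the rescaled spaces subconverge to an unbounded proper space $(Y,o)$, and the convergence is smooth on $Y^*=Y\setminus\{o\}$.
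The manifold $Y^*$ is flat by ({\it c}) and connected by ({\it b}), and $\Vol\{0<r<s\}\le Cs^n$ by ({\it a}).
The interior $W^{1,2n}$ estimate for $D$ bounds $T_j$ locally in $C^{1/2}$.
A subsequence therefore converges locally uniformly to a weak, hence smooth, solution $P$ on $Y^*$ of
\[
DP=0,\qquad|P|\le\max(r^{-1/2},r^{-5/2}),
\]
with $|P|=1$ at some point.
We show that this is impossible.

At a point where $P\ne0$, choose the frame so that $\nabla|P|$ is a multiple of $e_1$.
From $e_1\cdot\nabla_1P=-\sum_{i>1}e_i\cdot\nabla_iP$ we get $|\nabla_1P|^2\le(n-1)\sum_{i>1}|\nabla_iP|^2$, and so $|\nabla P|^2\ge\frac n{n-1}|\nabla|P||^2$.
Since $\triangle P=0$,
\[
|P|\,\triangle|P|=|\nabla P|^2-|\nabla|P||^2\ge\tfrac1{n-1}|\nabla|P||^2.
\]
Thus $u=|P|^{\frac{n-2}{n-1}}$ is subharmonic where it is positive.
It tends to zero as $r\to\infty$.
Because $n\ge4$, it satisfies $u\le r^{-\frac56(n-2)}$ for $r\le1$.

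Let $\eta$ vanish for $r\le s$ and equal 1 for $r\ge2s$, with $|\nabla\eta|\le1/s$, and put $\beta=1/10$.
The Lipschitz function $\eta^2(u^\beta-2^{-\beta})_+$ has compact support in $\{u>0\}$.
Testing $\triangle u\ge0$ against it and using the Cauchy-Schwarz inequality, we get for small $s$
\[
\int_{\{u>1/2\}}\eta^2u^{\beta-1}|\nabla u|^2\le\frac4{\beta^2}\int|\nabla\eta|^2u^{1+\beta}\le Cs^{n-2-\frac{11}{12}(n-2)}.
\]
Letting $s\to0$ shows that $\max(u,1/2)$ is constant on $Y^*$.
But $u$ takes the value 1 and tends to zero at infinity.
\qed

\begin{proposition}[Curvature bounds]\label{PropBounded}
If $n\ge4$, each $\nabla^k\Rm$ is bounded on $\{0<r\le\rho\}$.
\end{proposition}
\Pf
We first show by induction that $|\nabla^k\Rm|=O(r^{-1/2})$.
For $k=0$, lemma \ref{LemDecay} applies by ({\it c}) and (\ref{EqnDRm}).

Assume the estimate through order $k$.
Regard $P=\nabla^k\Rm$ as a tensor-valued 0-form and $T=\nabla P$ as a 1-form.
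By (\ref{EqnLapRm}), $|\triangle_fP|=O(r^{-1})$.
By ({\it a}) and ({\it c}), the balls $B(x,r(x)/2)$ have uniformly bounded geometry after scaling to unit size.
The interior gradient estimate on these balls gives
\[
|T|(x)\le C\Big(r(x)^{-1}\sup|P|+r(x)\sup|\triangle_fP|\Big)=O\big(r(x)^{-3/2}\big).
\]
Moreover $dT=\Rm*P$ and $\delta T=-\triangle_fP-\nabla_{\nabla f}P$, so $|DT|\le C(|T|+r^{-1})$.
Lemma \ref{LemDecay} completes the induction.

Now let $m(s)$ be the maximum of $|\nabla^k\Rm|$ on $\{r=s\}$.
Integrating the bound on $\nabla^{k+1}\Rm$ along the paths in ({\it b}) gives $m(s)\le m(2s)+Cs^{1/2}$ for $2s\le\rho$.
Summing over dyadic scales bounds $m$.
\qed

What remains is geometry, and uses no elliptic theory.

\medskip
\noindent\underline{\sl Pf of theorem \ref{ThmRemovable}}\\
\indent Choose $K$ so that $|\Rm(v_1,v_2)v_3|\le K|v_1||v_2||v_3|$ on $\{0<r\le\rho\}$, and fix $\ell<\rho/2$ with $K\ell^2\le1/4$.
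For $0<r(x)<\ell$, call a unit vector at $x$ {\it blocked} if its geodesic runs into $q$ at a time less than $\ell$.
A shortest path from $x$ to $q$ gives at least one blocked vector.
Let $B$ be the open ball of radius $\ell$ in $T_xU=\RR^n$, and let $\Omega\subset B$ be the open star-shaped set on which $\exp_x$ is defined as a map into $U$.
Then $B\setminus\Omega$ consists of one radial segment for each blocked vector.

\medskip
{\it Step 1. On $\Omega$ we have $\frac12|w|\le|d\exp_x(w)|\le2|w|$, and $\hat g=\exp_x^*g$ and $\hat f=f\circ\exp_x$ have bounded partial derivatives of every order.}

This is the usual estimate for normal coordinates.
We recall the proof to show that it needs only a star-shaped domain.
Use an orthonormal frame parallel along the geodesics from $x$.
For fixed $w\in\RR^n$, let $\theta_w(v)$ be the components of $d\exp_x|_v(w)$, let $\omega_w(v)$ be the connection matrix in the direction $w$, and let $\mathcal R^j_v$ be the components of $\nabla^j\Rm$ at $\exp_xv$.
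Integrating the structure equations along a ray gives
\[
\omega_w(v)=\int_0^1\mathcal R^0_{tv}\big(tv,\theta_w(tv)\big)\,dt,\qquad
\theta_w(v)=w+\int_0^1\omega_w(tv)\,tv\,dt.
\]
Write $\|\cdot\|$ for the supremum over the segment $[0,v]$.
Then $\|\theta_w-w\|\le K\ell^2\|\theta_w\|\le\frac14\|\theta_w\|$.
This proves the first claim, and bounds $\omega$ as well.

Suppose the derivatives of $\theta$ and $\omega$ of order less than $k$ are bounded.
Since $\partial\mathcal R^j=\theta*\mathcal R^{j+1}+\omega*\mathcal R^j$, proposition \ref{PropBounded} bounds the derivatives of $\mathcal R^0$ through order $k$.
Differentiating the two formulas, we get for $|\alpha|=k$ and $|w|=1$
\[
\|\partial^\alpha\omega_w\|\le C+K\ell\,\|\partial^\alpha\theta_w\|,\qquad
\|\partial^\alpha\theta_w\|\le C+\ell\,\|\partial^\alpha\omega_w\|,
\]
with $C$ independent of $v$.
As $K\ell^2\le1/4$, both quantities are bounded.
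This proves the claim for $\hat g(w,w)=|\theta_w|^2$.
The claim for $\hat f$ follows, because ({\it d}) and proposition \ref{PropBounded} bound all covariant derivatives of $f$.

\medskip
{\it Step 2. At almost every $x$, only finitely many vectors are blocked.}

Let $E_s$ be the set of unit vectors based in $\{2s<r<\ell\}$ whose geodesics enter $B(q,s)$ before time $\ell$.
Each of these geodesics first spends time at least $s$ in $B(q,2s)$.
The geodesic flow preserves Liouville measure wherever it is defined, so Fubini's theorem and ({\it a}) give
\[
s\,|E_s|\le\ell\,|S^{n-1}|\,\Vol B(q,2s)\le Cs^n.
\]
Let $E_s(x)$ be the part of $E_s$ in the unit sphere at $x$.
By Fatou's lemma, $\liminf_{s\to0}s^{1-n}|E_s(x)|<\infty$ for almost every $x$.

Let $\xi$ be blocked at $x$, and let $2s<r(x)$.
We claim that $E_s(x)$ contains every $\xi'$ within angle $s/(4\ell)$ of $\xi$.
If it did not contain $\xi'$, we would have $r\ge s$ along the geodesic of $\xi'$ on $[0,\ell)$.
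Consider the geodesics whose directions lie on the short arc from $\xi'$ to $\xi$.
As long as they all exist, step 1 keeps them within $s/2$ of the geodesic of $\xi'$, hence in the compact set $\{s/2\le r\le2\ell\}$.
So they all exist on $[0,\ell)$, contrary to the choice of $\xi$.

Thus $N$ distinct blocked vectors force $|E_s(x)|\ge c(n,\ell)Ns^{n-1}$ for all small $s$.
This proves the assertion.

\medskip
{\it Step 3. Extension to $B$.}

Fix $x$ as in step 2, so that $B\setminus\Omega$ is a finite union of radial segments.
Since $n\ge3$, the pairs of points joined by a straight segment in $\Omega$ are dense in $B\times B$.
Integrating along these segments shows that a function on $\Omega$ with all derivatives bounded extends smoothly to $B$.
So $(\hat g,\hat f)$ extends to a smooth solution of (\ref{EqnSoliton}) on $B$.
By continuity $\hat g$ is positive definite and the radial lines are geodesics.
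In the same way $\exp_x$ extends to a Lipschitz map $\pi:B\to X$.

Put $Z=\pi^{-1}(q)\subset B\setminus\Omega$.
Then $\pi$ is a local isometry on all of $B\setminus Z$.
Indeed, near a point of $B\setminus Z$ it takes values in a coordinate chart of $U$.
There the equation $\nabla d\pi=0$, which holds on $\Omega$, bounds all partial derivatives of $\pi$ inductively.
So $\pi$ is smooth near that point, and $\pi^*g=\hat g$ and $\pi^*f=\hat f$ by continuity.

\medskip
{\it Step 4. The set $Z$ has an isolated point.}

Let $\hat q\in Z$ be the inner endpoint of one of the segments.
Take a small strongly convex $\hat g$-ball $W$ about $\hat q$, so that $W\setminus\Omega$ lies in one geodesic diameter $L$ of $W$.
By step 2 we can choose $y\in W\setminus L$ so that only finitely many vectors at $\pi(y)$ are blocked.
A geodesic in $W$ starting at $y$ meets $L$ at most once.
So the geodesics from $y$ to distinct points of $Z\cap W$ project to geodesics with distinct blocked initial vectors.
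Hence $Z\cap W$ is finite.

\medskip
{\it Step 5. The chart.}

Let $\hat r$ be $\hat g$-distance from $\hat q$.
Choose $\sigma<\rho$ so that $\{\hat r<3\sigma\}$ is a normal ball meeting $Z$ only at $\hat q$.
If $\hat r(v)<\sigma$, projecting the geodesic from $\hat q$ to $v$ gives $r(\pi(v))\le\hat r(v)$.
Conversely, a shortest path from $\pi(v)$ to $q$ lifts to a geodesic that starts at $v$, stays in $\{\hat r<2\sigma\}$, and ends in $Z$, hence at $\hat q$.
So $r\circ\pi=\hat r$, and
\[
\pi:\{0<\hat r<\sigma\}\longrightarrow\{0<r<\sigma\}
\]
is a proper local isometry.

The target is connected, since any two of its points can be moved toward $q$ along shortest paths and then joined using ({\it b}).
Thus $\pi$ is a finite covering.
Its domain is simply connected, so it is the quotient map of a finite group $\Gamma$ that acts freely and preserves $\hat g$, $\hat f$ and $\hat r$.
The elements of $\Gamma$ extend to distance-preserving maps of $\{\hat r<\sigma\}$ fixing $\hat q$, and such maps are orthogonal transformations in normal coordinates at $\hat q$.
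Therefore $B(q,\sigma)=\{\hat r<\sigma\}/\Gamma$, as required.
\qed

\section{Convergence}\label{SecConvergence}

\noindent\underline{\sl Pf of theorem \ref{ThmMain}}\\
\indent By lemma \ref{LemVolume}, the bound $\Vol\SSS_i<\overline V$ and (A), a subsequence converges to a proper, hence complete, length space $(X,p_\infty)$.
We may assume that the measures $|\Rm|^{n/2}d\Vol$ on $\SSS_i$ converge weakly on bounded sets to a measure $\mu$ of mass at most $\Lambda$.
Let $\Sigma$ be the set of atoms of $\mu$.

Fix $A$.
By lemmas \ref{LemGrowth} and \ref{LemVolume}, proposition \ref{PropEpsReg} applies with one value of $\epsilon_0$ to all sufficiently small balls centered in $B(p_i,A)$.
Let $x_i\to x\in B(p_\infty,A)$, and suppose $\mu(\{x\})<\epsilon_0$.
Then for some small $s$, the energy of $B(x_i,s)$ is less than $\epsilon_0$ for all large $i$.
So the curvature and each of its derivatives are uniformly bounded on $B(x_i,s/4)$, and in particular $x\notin\Sigma$.

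It follows that $\Sigma\cap B(p_\infty,A)$ has at most $\Lambda/\epsilon_0$ points, and by (A) a subsequence of the metrics converges smoothly on $X\setminus\Sigma$.
The functions $f_i$ and $|\nabla f_i|$ are locally bounded and $\nabla^2f_i=g_i-\Ric(g_i)$, so the potentials also subconverge smoothly there.
The limit satisfies (\ref{EqnSoliton}).
If $n\le3$ then $\Sigma$ is empty by (C), and we are done.

Let $n\ge4$ and $q\in\Sigma$.
We check the hypotheses of theorem \ref{ThmRemovable} for small $\rho$.
Lemma \ref{LemVolume} shows that no volume concentrates at $q$, so its bounds pass to the limit and give ({\it a}).
Lemma \ref{LemBypass} and the Arzel\`a-Ascoli theorem give ({\it b}).
We have $\mu(\{0<r<s\})\to0$ as $s\to0$, so proposition \ref{PropEpsReg} on the balls $B(x_i,r(x)/2)$, where $x_i\to x$, gives ({\it c}).
Lemma \ref{LemGrowth} gives ({\it d}).
Thus $q$ is an orbifold point.

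Finally, $\Gamma\ne\{1\}$ by Anderson's argument \cite{And2}.
Let $q_i\to q$, and let $y_i$ maximize $|\Rm|$ on the closed ball of radius $\rho$ about $q_i$.
Since $q$ is the only atom nearby, $Q_i=|\Rm|(y_i)\to\infty$ and $y_i\to q$.
By lemmas \ref{LemVolume} and \ref{LemShi}, $(\SSS_i,Q_ig_i,y_i)$ subconverges smoothly to a complete nonflat manifold $(N,y)$.
In the rescaled metrics $|\nabla f_i|\to0$ locally uniformly, so (\ref{EqnSoliton}) shows that $N$ is Ricci-flat.
Let $\omega_n$ be the volume of the Euclidean unit ball.
Lemma \ref{LemComparison} gives, for every $t>0$,
\[
t^{-n}\Vol B(y,t)\;\ge\;\lim_{s\to0}s^{-n}\Vol B(q,s)\;=\;\omega_n/|\Gamma|.
\]
If $\Gamma$ were trivial, the equality case of Bishop's theorem would make $N$ flat.
\qed

\noindent\underline{\sl Pf of corollary \ref{CorFinite}}\\
\indent Volume converges on bounded regions away from $\Sigma$.
It does not concentrate at $\Sigma$ by lemma \ref{LemVolume}, and it does not escape to infinity by (\ref{IneqTail}).
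So $\Vol\SSS_i\to\Vol X$.

Theorem 1.2 of \cite{LW}, rescaled to the normalization (\ref{EqnSoliton}), states that on any complete shrinking soliton
\[
\Vol B(y,t)\ge c(n)\,t^n\,\Vol B(p,1/\sqrt2)
\]
whenever $\dist(p,y)>1$ and $2t\dist(p,y)<1$.
Use lemma \ref{LemVolume} with $A=3$ to bound the right side from below, and to handle points near $p$.
Then proposition \ref{PropEpsReg} applies, on sufficiently small balls near any point of $X$, with $v$ depending only on $n$, $\underline V$ and $\overline{C_1}$.
The number $\epsilon_0$ in the proof above can therefore be taken independent of $A$, and $\Sigma$ has at most $\Lambda/\epsilon_0$ points.
\qed

\begin{thebibliography}{99}
\small
\bibitem{And1} M. Anderson, Ricci curvature bounds and Einstein metrics on compact manifolds, {\it J. Amer. Math. Soc.} 2 (1989).
\bibitem{And2} M. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, {\it Invent. Math.} 102 (1990).
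\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, {\it Invent. Math.} 97 (1989).
\bibitem{CS} H.-D. Cao and N. Sesum, A compactness result for K\"ahler Ricci solitons, {\it Adv. Math.} 211 (2007).
\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci solitons, {\it J. Differential Geom.} 85 (2010).
\bibitem{Car} G. Carron, Some old and new results about rigidity of critical metric, arXiv:1012.0685.
\bibitem{CC} J. Cheeger and T. Colding, On the structure of spaces with Ricci curvature bounded below II, {\it J. Differential Geom.} 54 (2000).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, {\it J. Differential Geom.} 17 (1982).
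\bibitem{Fuk} K. Fukaya, A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters, {\it J. Differential Geom.} 28 (1988).
\bibitem{Ham1} R. Hamilton, The Ricci flow on surfaces, {\it Contemp. Math.} 71 (1988).
\bibitem{Ham2} R. Hamilton, The formation of singularities in the Ricci flow, {\it Surveys in Differential Geometry} II (1995).
\bibitem{Ham3} R. Hamilton, A compactness property for solutions of the Ricci flow, {\it Amer. J. Math.} 117 (1995).
\bibitem{HM} R. Haslhofer and R. M\"uller, A compactness theorem for complete Ricci shrinkers, {\it Geom. Funct. Anal.} 21 (2011).
\bibitem{Ivey} T. Ivey, Ricci solitons on compact three-manifolds, {\it Differential Geom. Appl.} 3 (1993).
\bibitem{LLW} H. Li, Y. Li and B. Wang, On the structure of Ricci shrinkers, arXiv:1809.04049.
\bibitem{LW} Y. Li and B. Wang, Heat kernel on Ricci shrinkers, {\it Calc. Var. Partial Differential Equations} 59 (2020). Numbering as in arXiv:1901.05691.
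\bibitem{Shi} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, {\it J. Differential Geom.} 30 (1989).
\bibitem{Sib} L. Sibner, The isolated point singularity problem for the coupled Yang-Mills equations in higher dimensions, {\it Math. Ann.} 271 (1985).
\bibitem{SY} P. Smith and D. Yang, Removing point singularities of Riemannian manifolds, {\it Trans. Amer. Math. Soc.} 333 (1992).
\bibitem{SW} E. Stein and G. Weiss, On the theory of harmonic functions of several variables I, {\it Acta Math.} 103 (1960).
\bibitem{Tian} G. Tian, On Calabi's conjecture for complex surfaces with positive first Chern class, {\it Invent. Math.} 101 (1990).
\bibitem{Uhl} K. Uhlenbeck, Removable singularities in Yang-Mills fields, {\it Comm. Math. Phys.} 83 (1982).
\bibitem{Web} B. Weber, Convergence of compact Ricci solitons, arXiv preprint (April 2008); {\it Int. Math. Res. Not.} (2011).
\bibitem{WW} G. Wei and W. Wylie, Comparison geometry for the Bakry-Emery Ricci tensor, {\it J. Differential Geom.} 83 (2009).
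\bibitem{XZ} X. Zhang, Compactness theorems for gradient Ricci solitons, arXiv:math/0508009.
\bibitem{ZZ} Z. Zhang, Degeneration of shrinking Ricci solitons, arXiv:0909.2313.
\end{thebibliography}

\end{document}
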